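\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{Topological complexity of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological complexity, space form, quaternion group, Poincar\'e sphere}
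\subjclass[2020]{Primary: 55M30; Secondary: 55M35, 55S35, 57S17}

\begin{document}

\begin{abstract}
Iwase and Miyata proved that $S^3/Q_8$ has topological complexity $6$, and Minowa extended this to $S^3/Q_{8m}$. We determine the topological complexity, and every sequential topological complexity, of all $3$-dimensional spherical space forms. For example, the Poincar\'e sphere has topological complexity $5$. In every odd dimension we also decide exactly when these invariants of a spherical space form attain the dimensional upper bound. For ordinary topological complexity this happens only in dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

Farber \cite{Fa} defined topological complexity in order to count the continuous rules needed to plan motions in a space, and Rudyak \cite{Ru} extended it to motions with intermediate stops. We use the reduced versions. For a path-connected space $M$ and $r\ge2$, let $\varpi_r:\mathcal P(M)\to M^r$ evaluate a path at $r$ equally spaced times, including both ends. Then $\tc_r(M)$ is the least $d$ for which $M^r$ is a union of $d+1$ open sets carrying sections of $\varpi_r$. We write $\tc=\tc_2$. These invariants are bounded in terms of L-S category \cite{BGRT}:
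\[
\cat(M^{r-1})\le\tc_r(M)\le\cat(M^r)\le r\dim M .
\]

Our subject is the spherical space forms $S^n/G$, where $G$ is a finite group acting freely. For cyclic $G$ and odd $n$ one has $\tc_r(S^n/G)\le rn-1$, with equality in many cases; see Farber--Grant \cite{FG}, Cohen--Vandembroucq \cite{CV}, Daundkar \cite{Dau} and Cadavid-Aguilar et al.\ \cite{CCGHV}. In contrast, Iwase and Miyata \cite{IM} obtained $\tc(S^3/Q_8)=6$, using fibrewise L-S category and a computer calculation. Minowa \cite{Min} then proved $\tc(S^3/Q_{8m})=6$ for all $m\ge1$ by a spectral sequence argument. He asked for the value of $\tc(S^3/G)$ for every $G$, pointing to the Poincar\'e sphere as a difficulty, and more generally for $\tc(S^n/G)$ \cite[Question 6.1]{Min}. He also conjectured that $\tc_r(S^3/Q_{8m})=3r$ \cite[\S6]{Min}.

We compute $\tc_r(S^3/G)$ for all $G$ and all $r$, which answers the first question and proves the conjecture. For every odd $n$, we also give a necessary and sufficient condition for $\tc_r(S^n/G)=rn$, and exhibit families with $\tc_r(S^n/G)=rn-1$. We do not determine all the values in higher dimensions, a problem which contains the immersion problem for real projective spaces.

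The statements are collected in \S\ref{sect:results}. The lower bounds are proved in \S\ref{sect:lower} by passing to suitable covering spaces of $(S^n/G)^r$. The upper bounds are proved in \S\ref{sect:upper} by localising an obstruction with a circle action. No machine computation is used. Homology has integer coefficients and cohomology has coefficients in $\F$, except where other coefficients are specified.

\section{Results}\label{sect:results}

Let $n\ge3$ be odd and $r\ge2$. Let a finite group $G$ act freely on $S^n$, not necessarily linearly. The action preserves orientation by the Lefschetz theorem. We put
\[
M=S^n/G,\qquad X=(S^n)^r,\qquad \Gamma=G^r,\qquad \Omega=\Gamma/\Delta(G),\qquad N=rn,
\]
where $\Delta$ is the diagonal. When cells are needed, $M$ is replaced by a homotopy equivalent $n$-dimensional CW complex. We begin with the equivariant description of motion planning developed by Farber, Grant, Lupton and Oprea \cite{FGLO,FO}.

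\begin{definition}
A subgroup or an element of $\Gamma$ is \emph{subdiagonal} if it fixes a point of $\Omega$. We denote by $E_d$ the $(d+1)$-fold join of $\Omega$, a $d$-dimensional $\Gamma$-CW complex, and put $E=\bigcup_dE_d$.
\end{definition}

Thus $(g_1,\dots,g_r)$ is subdiagonal if and only if the $g_i$ are all conjugate in $G$. The isotropy groups of $E$ are subdiagonal. The fixed set of a subdiagonal subgroup is $(d-1)$-connected in $E_d$ and contractible in $E$. Hence, for $H\le\Gamma$, an $H$-CW complex with subdiagonal isotropy groups has an $H$-map to $E$, unique up to $H$-homotopy. If its dimension is at most $d$, it also has an $H$-map to $E_d$.

\begin{definition}
Let $K$ be a subgroup of $\Gamma$, or the quotient of one by a normal subgroup acting trivially on $\Omega$. Let $K$ act freely on a closed oriented $N$-manifold $Y$, preserving orientation. We write
\[
o(Y,K)\in H_N(E/K)
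\]
for the image of $[Y/K]$ under $Y/K\to BK\to E/K$. Here the second map is induced by a $K$-map from the universal cover of $BK$ to $E$.
\end{definition}

\begin{prop}\label{prop:criterion}
\begin{enumerate}
\item If $\tc_r(M)\le d$, then there is a $\Gamma$-map $X\to E_d$.
\item If $o(X,\Gamma)=0$, then $\tc_r(M)\le N-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By lifting paths to $S^n$, we factor $\varpi_r$ through the covering $X/\Delta(G)=X\times_\Gamma\Omega\to M^r$. On a fibre $F$ of $\varpi_r$, this is the projection $F\to\pi_0(F)=\Omega$. By Schwarz \cite{Sch}, $\tc_r(M)\le d$ if and only if the $(d+1)$-fold fibrewise join of $\varpi_r$ has a section. Such a section gives a section of $X\times_\Gamma E_d\to M^r$, that is, a $\Gamma$-map $X\to E_d$. This proves (1).

The $N$-fold joins $F^{*N}$ and $E_{N-1}$ are $(N-2)$-connected, and $F^{*N}\to E_{N-1}$ is an isomorphism on $\pi_{N-1}\cong\widetilde H_0(\Omega)^{\otimes N}$. Since $\dim M^r=N$, each of the two $N$-fold fibrewise joins has a single obstruction to a section, and these obstructions agree. So for (2) we only need a $\Gamma$-map $X\to E_{N-1}$. It is enough to map $X$ to the $(N-1)$-skeleton $E'$ of $E$.

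Choose a cellular $\Gamma$-map $f:X\to E$. As $E$ is contractible, $E'$ is $(N-2)$-connected and
\[
\Pi:=\pi_{N-1}(E')\cong C_N(E)/\partial C_{N+1}(E).
\]
The obstruction cocycle for extending $f:X^{(N-1)}\to E'$ over $X$ is the composite $C_N(X)\to C_N(E)\to\Pi$. By Poincar\'e duality, evaluation on $[M^r]$ is an isomorphism
\[
H^N(M^r;\Pi)\cong\Pi_\Gamma=C_N(E/\Gamma)/\partial C_{N+1}(E/\Gamma).
\]
It sends the obstruction class to $o(X,\Gamma)$. This proves (2).
\end{proof}

\begin{remark}
Part (2) is a homological form of the criterion of Costa and Farber \cite[Theorem 7]{CF}, extended to all $r$ in \cite{EFMO}. For abelian fundamental groups, this form appears in \cite{CV} and \cite[Corollary 2.4]{CCGHV}.
\end{remark}

We need the following information about $G$.

\begin{fact}\label{fact:groups}
\begin{enumerate}
\item Each Sylow subgroup of $G$ is cyclic or generalised quaternion. If $G$ contains $Q_8$, then $n\equiv3\pmod 4$ \cite[VI.9]{Br}.
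\item Every element of order $2$ in $G$ is central \cite{Mil}.
\item If $n=3$, the action is conjugate to an orthogonal one, by Perelman's theorem \cite{MT}. Hence, by \cite[Theorem 2]{Mil}, $G$ is the product of one of the groups
\[
1,\quad \Z/(2b+1)\rtimes\Z/2^{a+1},\quad Q_{8m},\quad Q_8\rtimes\Z/3^a,\quad O^*,\quad I^*\qquad(a,b,m\ge1)
\]
with a cyclic group of coprime order. Here $\Z/3^a$ permutes $\qi,\qj,\qk\in Q_8$ cyclically, and $Q_{8m}$, $O^*$, $I^*$ are the binary dihedral, octahedral and icosahedral groups, of orders $8m$, $48$, $120$.
\end{enumerate}
\end{fact}

\begin{notation}\label{not:P}
When $G$ contains $Q_8$, we write $n=4l+3$ and identify a Sylow $2$-subgroup with
\[
P=\langle\zeta,\qj\rangle\subset\mathrm{Sp}(1),\qquad\zeta=\exp(2\pi\qi/\nu),
\]
where $\nu\ge4$ is a power of $2$. The elements of order $4$ in $P$ form three conjugacy classes of $P$, namely $\{\pm\qi\}$, $\{\zeta^{\rm even}\qj\}$ and $\{\zeta^{\rm odd}\qj\}$. We denote by $c(G)\in\{1,2,3\}$ the number of conjugacy classes of elements of order $4$ in $G$.
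\end{notation}

\begin{definition}\label{def:adm}
An integer $l\ge0$ is \emph{$r$-admissible} if $l=a_2+\dots+a_r$ for some integers $a_i\ge0$ such that every $\binom{l+a_i}{l}$ is odd.
\end{definition}

The coefficient $\binom{l+a}{l}$ is odd exactly when $l$ and $a$ have no binary digit $1$ in the same place. So $0$ is always admissible, and it is the only $2$-admissible integer. An odd $l$ is never admissible, while an even $l$ is $r$-admissible for all $r>l$. By \eqref{eq:coefficient} below, the condition says that the $r$-th mod $2$ zero-divisor cup-length of $\RP^l$ equals $rl$. That cup-length was computed by Davis \cite{Dav}.

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $M=S^n/G$ with $n=2h+1\ge3$, and let $r\ge2$.
\begin{enumerate}
\item Suppose that $G$ contains $Q_8$ and that $l=(n-3)/4$ is $r$-admissible. Then
\[
\tc_r(M)=\begin{cases}
rn&\text{if $c(G)=3$, or if $c(G)=2$ and $r\ge3$},\\
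rn-1&\text{otherwise}.
\end{cases}
\]
\item In all other cases $\tc_r(M)\le rn-1$. Equality holds if $G$ has a cyclic subgroup whose order does not divide $\binom{2h}{h}$ and whose elements are pairwise non-conjugate in $G$.
\end{enumerate}
\end{thm}

In dimension $3$ this gives a complete list.

\begin{thm}\label{thm:three}
The values of $\tc_r(S^3/G)$ are as follows, where $C$ is any cyclic group, possibly trivial, of order coprime to that of the other factor.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
G&\tc(S^3/G)&\tc_r(S^3/G),\ r\ge3\\ \hline
1&1&r-1\\
\Z/2&3&3r-3\\
Q_{8m}\times C&6&3r\\
O^*\times C&5&3r\\
\text{all other groups}&5&3r-1
\end{array}
\]
In particular, the Poincar\'e sphere satisfies $\tc_r(S^3/I^*)=3r-1$ for all $r\ge2$.
\end{thm}

\begin{proof}
The first two rows are known: $S^3$ and $\RP^3$ are Lie groups, so $\tc_r(M)=\cat(M^{r-1})$ by \cite{BGRT}. Let $|G|\ge3$, and apply Fact \ref{fact:groups}\,(3).

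If $G$ does not contain $Q_8$, then either $G$ is cyclic, or it has a subgroup $\Z/2^{a+1}$ which injects into its abelianisation. Since $\binom21=2$, Theorem \ref{thm:main}\,(2) gives $3r-1$.

If $G$ contains $Q_8$, then Theorem \ref{thm:main}\,(1) applies with $l=0$. Each element of order $4$ is conjugate to its negative, so $c(G)$ is the number of classes of involutions in $G/\{\pm1\}$. This number is $3$ for $Q_{8m}$, $2$ for $O^*$, and $1$ for $Q_8\rtimes\Z/3^a$ and $I^*$. The factor $C$ does not change it.
\end{proof}

\begin{cor}
A spherical space form $M$ of any positive dimension satisfies $\tc(M)=2\dim M$ if and only if $\dim M=3$ and $\pi_1(M)\cong Q_{8m}\times C$.
\end{cor}

\begin{proof}
In odd dimensions at least $3$, this follows from the two theorems, since only $0$ is $2$-admissible. In the other dimensions, either $M$ is a sphere, which has $\tc(M)<2\dim M$ by \cite{Fa}, or $\pi_1(M)=\Z/2$, which implies the same inequality by \cite{CF}.
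\end{proof}

By Proposition \ref{prop:criterion}\,(2), Theorem \ref{thm:main} is a consequence of the next two statements.

\begin{prop}\label{prop:lower}
\begin{enumerate}
\item If $G$ contains $Q_8$ and $l$ is $r$-admissible, then $\tc_r(M)\ge N-1$.
\item If in addition $c(G)=3$, or $c(G)=2$ and $r\ge3$, then $\tc_r(M)\ge N$.
\item If $G$ has a cyclic subgroup as in Theorem \ref{thm:main}\,(2), then $\tc_r(M)\ge N-1$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:main}
We have $o(X,\Gamma)=0$ if $G$ does not contain $Q_8$. The same holds if $G$ contains $Q_8$ and one of the following is satisfied:
\begin{enumerate}
\item[(a)] $c(G)=1$;
\item[(b)] $l$ is not $r$-admissible;
\item[(c)] $c(G)=2$, $r=2$ and $n=3$.
\end{enumerate}
\end{lem}

\section{Proof of Proposition \ref{prop:lower}}\label{sect:lower}

We restrict to subgroups of $\Gamma$ which meet every conjugate of the diagonal in a small group. For aspherical spaces, subgroups meeting these conjugates trivially were used by Grant, Lupton and Oprea \cite{GLO}.

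Given $L\triangleleft H\le\Gamma$ and a coefficient ring $R$, put $\bar H=H/L$ and consider
\[
\rho:H^*(\bar H;R)\longrightarrow H^*(H;R)\longrightarrow H^*(X/H;R).
\]

\begin{lem}\label{lem:bound}
Assume that $\rho$ is non-zero in degree $p$.
\begin{enumerate}
\item If $L$ contains every subdiagonal element of $H$, then $\tc_r(M)\ge p$.
\item Let $R=\F$, and let $\omega\in H^2(\bar H)$ satisfy $\rho(\omega)=0$. Suppose that the image in $\bar H$ of each subdiagonal subgroup of $H$ is either trivial, or a group of order $2$ on which $\omega$ is non-zero. Then $\tc_r(M)\ge p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=\tc_r(M)$. Proposition \ref{prop:criterion}\,(1) gives an $\bar H$-map from the free $\bar H$-space $X/L$ to the $d$-dimensional complex $Y=E_d/L$. So $\rho$ factors as a ring homomorphism through the Borel cohomology $H^*_{\bar H}(Y;R)$. The isotropy groups of $Y$ are images of subdiagonal subgroups of $H$.

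In case (1), $Y$ is free. Thus $H^*_{\bar H}(Y;R)$ vanishes above degree $d$, and $p\le d$.

In case (2), we claim that for each skeleton $Y^{(e)}$, multiplication by $\omega$,
\[
H^j_{\bar H}(Y^{(e)})\longrightarrow H^{j+2}_{\bar H}(Y^{(e)}),
\]
is surjective for $j\ge e$ and bijective for $j>e$. Indeed,
\[
H^j_{\bar H}(Y^{(e)},Y^{(e-1)})=\prod_\sigma H^{j-e}(\bar H_\sigma),
\]
where $\sigma$ runs over the orbits of $e$-cells. By hypothesis, multiplication by $\omega$ on each factor is surjective for $j\ge e$ and bijective for $j>e$. The claim follows by induction on $e$, from the five lemma applied to the sequence of the pair.

If $p\ge d+2$, every element of $H^p_{\bar H}(Y)$ is therefore a multiple of $\omega$, and so maps to zero in $H^p(X/H)$. This contradicts the assumption on $\rho$. Hence $p\le d+1$.
\end{proof}

\begin{fact}[{\cite[IV.2]{AM}}]\label{fact:Q8}
Let $V=Q_8/\{\pm1\}$ and $H^*(V)=\F[x,y]$. Then
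\[
H^*(Q_8)=A^*\otimes\F[w],\qquad A^*=\F[x,y]/(x^2+xy+y^2,\ x^2y+xy^2),
\]
where $\deg w=4$. The top non-zero degree of $A^*$ is $3$, and $A^3$ is spanned by $z=x^2y$.
\end{fact}

For any free action of $Q_8$ on $S^{4l+3}$, the associated sphere bundle over $BQ_8$ has mod $2$ Euler class $w^{l+1}$. This follows from the Gysin sequence, since $H^{4l+4}(Q_8)=\F w^{l+1}$ and $H^{4l+4}(S^{4l+3}/Q_8)=0$. In particular, the representation of $Q_8$ on $\mathbb H$ has total Stiefel--Whitney class $1+w$; the intermediate classes vanish because $B\mathrm{Sp}(1)$ is $3$-connected.

We also record that, in $\F[s_1,\dots,s_r]/(s_1^{l+1},\dots,s_r^{l+1})$,
\begin{equation}\label{eq:coefficient}
\prod_{i=2}^r(s_1+s_i)^{b_i}=\prod_{i=2}^r\binom{b_i}{l}\cdot(s_1\cdots s_r)^l\qquad\text{if }b_2+\dots+b_r=rl .
\end{equation}

Let $\phi_1,\dots,\phi_r:Q_8\to G$ be embeddings. We regard $H=Q_8\times\{\pm1\}^{r-1}$ as a subgroup of $\Gamma$ through
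\begin{equation}\label{eq:H}
(q,\epsilon_2,\dots,\epsilon_r)\longmapsto\bigl(\phi_1(q),\phi_2(\epsilon_2q),\dots,\phi_r(\epsilon_rq)\bigr).
\end{equation}
Let $L$ be the centre of the factor $Q_8$. Then $\bar H=V\times\{\pm1\}^{r-1}$ and $H^*(\bar H)=\F[x,y,t_2,\dots,t_r]$.

\begin{lem}\label{lem:top}
If $l$ is $r$-admissible, then $\rho:H^N(\bar H)\to H^N(X/H)$ is non-zero for every choice of the $\phi_i$.
\end{lem}

\begin{proof}
We have $H^*(H)=A^*\otimes\F[w,t_2,\dots,t_r]$. Put $e_1=w$. For $i\ge2$, let $e_i$ be the pull-back of $w$ along $(q,\epsilon)\mapsto\epsilon_iq$. This is the top Stiefel--Whitney class of $\mathbb H$ tensored with the sign representation $\epsilon_i$, so $e_i=w+t_i^4$. Hence $H^*(H)$ is free over the polynomial ring $\F[e_1,\dots,e_r]$, with a basis containing $zt_2^3\cdots t_r^3$.

Up to homotopy, $X/H\to BH$ is the fibre product of $r$ sphere bundles with Euler classes $e_1^{l+1},\dots,e_r^{l+1}$. These form a regular sequence, so the successive Gysin sequences give
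\[
H^*(X/H)=H^*(H)/(e_1^{l+1},\dots,e_r^{l+1}).
\]
Take $a_i$ as in Definition \ref{def:adm}. Since $t_i^4=e_1+e_i$, formula \eqref{eq:coefficient} yields
\[
\rho\Bigl(z\prod_{i=2}^rt_i^{3+4(l+a_i)}\Bigr)=zt_2^3\cdots t_r^3\,(e_1\cdots e_r)^l\ne0 .
\]
This class has degree $3r+4rl=N$.
\end{proof}

It remains to choose the embeddings. Those not specified below may be arbitrary.

\begin{proof}[Proof of Proposition \ref{prop:lower}\,(1)]
Let $\phi_1$ be the inclusion of $Q_8=\langle\qi,\qj\rangle$ in $P$, and define $\phi_2(\qi)=\qi$, $\phi_2(\qj)=\zeta\qj$.

We first show that no $g\in G$ satisfies both
\begin{equation}\label{eq:fusion}
g\qi g^{-1}=\pm\qi\qquad\text{and}\qquad g\qj g^{-1}=\pm\zeta\qj .
\end{equation}
The normaliser $G'$ of $\langle\qi\rangle$ contains $P$, and the centraliser $C_G(\qi)$ has index $2$ in $G'$. So $P\cap C_G(\qi)=\langle\zeta\rangle$ is a Sylow $2$-subgroup of $C_G(\qi)$. As it is cyclic, Burnside's transfer theorem gives a normal $2$-complement $G''$ in $C_G(\qi)$. Then $G''$ is normal in $G'$, and $P\to G'/G''$ is an isomorphism. An element satisfying \eqref{eq:fusion} lies in $G'$, so $\qj$ would be conjugate to $\pm\zeta\qj$ in $P$. This is false.

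Now let $S\le H$ be subdiagonal. There are $g_2,\dots,g_r\in G$ such that
\[
\phi_i(\epsilon_iq)=g_i\phi_1(q)g_i^{-1}\qquad\text{for all }(q,\epsilon)\in S .
\]
If $q=\pm1$, comparing orders gives $\epsilon_i=1$ for all $i$. Hence the image of $S$ in $\bar H$ projects injectively to $V$. It does not project onto $V$, for otherwise $g_2$ would satisfy \eqref{eq:fusion}. So it has order at most $2$.

The class $\omega=x^2+xy+y^2$ is non-zero on each subgroup of order $2$ of $V$, and $\rho(\omega)=0$ by Fact \ref{fact:Q8}. Lemmas \ref{lem:bound}\,(2) and \ref{lem:top} give $\tc_r(M)\ge N-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}\,(2)]
We choose the embeddings so that, for each $q\in\{\qi,\qj,\qk\}$, the elements $\phi_1(q),\dots,\phi_r(q)$ are not all conjugate in $G$.

Suppose $c(G)=3$, so that the three classes in Notation \ref{not:P} stay distinct in $G$. Let $\phi_1$ be the inclusion, and define $\phi_2(\qi)=\zeta\qj$, $\phi_2(\qj)=\qi$. The requirement holds for $\qi$ and $\qj$. If $\nu=4$, then $\phi_2(\qk)=\qj$ is not conjugate to $\qk$. If $\nu\ge8$, then $\phi_2(\qk)$ is conjugate to $\zeta\qj$, whereas $\qk$ is conjugate to $\qj$.

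Suppose $c(G)=2$ and $r\ge3$. One of $\qj$ and $\zeta\qj$ is not conjugate to $\qi$ in $G$. Let $\phi_1(\qj)$ be that element, and let $\phi_1(\qi)=\qi$. Then $\phi_2=\phi_1\sigma$ and $\phi_3=\phi_1\sigma^2$ meet the requirement, where $\sigma$ permutes $\qi,\qj,\qk$ cyclically.

An element of order $4$ in $Q_8$ is conjugate to its negative. With these choices, therefore, a subdiagonal element \eqref{eq:H} must have $q=\pm1$, and then all $\epsilon_i=1$. So it lies in $L$. Lemmas \ref{lem:bound}\,(1) and \ref{lem:top} give $\tc_r(M)\ge N$.
\end{proof}

The last part adapts the calculation for lens spaces in \cite{FG,Dau}.

\begin{proof}[Proof of Proposition \ref{prop:lower}\,(3)]
Let $C$ be the cyclic subgroup, and take $R=\Z/|C|$, $H=C^r$ and $L=\Delta(C)$. By hypothesis, $L$ contains all subdiagonal elements of $H$.

Let $x\in H^1(C;R)$ be a generator and $y\in H^2(C;R)$ its Bockstein. Then $xy^h$ generates $H^n(C;R)\cong R$. This group injects into $H^n(S^n/C;R)\cong R$, so $xy^h$ generates the latter too. Write $x_i,y_i$ for the classes on the $i$-th factor of $X/H=(S^n/C)^r$. The classes $x_i-x_1$ and their Bocksteins come from $\bar H$. Thus
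\[
\xi=(y_2-y_1)^{2h}\prod_{i=3}^r(y_i-y_1)^h\prod_{i=2}^r(x_i-x_1)\in H^{N-1}(X/H;R)
\]
lies in the image of $\rho$. For dimensional reasons $y_i^{h+1}=0$ and $x_1^2y_1^h=0$, and so
\[
x_1\xi=\pm\binom{2h}{h}\prod_{i=1}^rx_iy_i^h\ne0 .
\]
Hence $\xi\ne0$, and Lemma \ref{lem:bound}\,(1) applies.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sect:upper}

Grant \cite{Gr} obtained upper bounds for topological complexity by dividing by a diagonal action of a compact Lie group. We divide by a circle. This may create isotropy groups which are not subdiagonal, and we cut out their fixed sets in the manner of Conner and Floyd \cite{CoF}.

First, we reduce to linear actions of Sylow subgroups. We may assume $G\ne1$, since $E$ is contractible. For a Sylow subgroup $P$ of $G$, the projection $E/P^r\to E/\Gamma$ sends $o(X,P^r)$ to $[G:P]^r\,o(X,\Gamma)$. These indices have greatest common divisor $1$. So it suffices to show that $o(X,P^r)=0$ for one Sylow subgroup $P$ at each prime.

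For every free action of $P$ on $S^n$, the map $S^n/P\to BP$ is $n$-connected, so the image of $[S^n/P]$ generates $H_n(BP)$. The class $o(X,P^r)$ is the image of the $r$-th cross power of this generator. Its vanishing is therefore independent of the action. We may assume that $P\subset S^1$ acts by scalars on $S^n\subset\mathbb C^{h+1}$, or that $P\subset\mathrm{Sp}(1)$ acts by left multiplication on $S^n\subset\mathbb H^{l+1}$. The set $\Omega$ and the space $E$ remain those of $G$. Smooth actions of finite groups are triangulated equivariantly \cite{Il}.

If $P$ is cyclic, consider the quotient $X/S^1$ by the diagonal scalar action. It is a $P^r$-manifold of dimension $N-1$, and all its isotropy groups equal $\Delta(P)$. A $P^r$-map $X\to E$ can thus be chosen to factor through $X/S^1$, which gives $o(X,P^r)=0$. This proves the first assertion of Lemma \ref{lem:main}.

\medskip

From now on $P$ is the group of Notation \ref{not:P}. By Fact \ref{fact:groups}\,(2), the group $Z=\{\pm(1,\dots,1)\}$ acts trivially on $\Omega$. We put $K=P^r/Z$, so that $o(X,P^r)=o(X/Z,K)$.

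\begin{lem}\label{lem:bordism}
Let $K$ act smoothly on a compact oriented $(N+1)$-manifold $W$, preserving orientation. Suppose that the action is free on $\partial W$ and on a dense subset of $W$, and that each isotropy group fixes a point of $\Omega$. Then $o(\partial W,K)=0$.
\end{lem}

\begin{proof}
Triangulate $W$ so that it is a $K$-CW complex. The top simplices are permuted freely, so the fundamental chain of $W$ projects to $|K|b$ for some $b\in C_{N+1}(W/K)$. Its boundary $|K|\partial b$ is $|K|$ times the fundamental cycle of $\partial W/K$. As the chain groups are torsion-free, that cycle equals $\partial b$. Finally, the hypothesis on isotropy groups provides a $K$-map $W\to E$.
\end{proof}

Second, we write $o(X/Z,K)$ as a sum of local terms. Let $S^1\subset\mathbb C$ act on $X$ by right multiplication in all coordinates, and put
\[
D=(X\times D^2)/S^1,\qquad (x,v)\cdot\lambda=(x\lambda,v\lambda^2).
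\]
This is a compact oriented smooth manifold with boundary $X/Z$. Left multiplication gives an action of $K$, which preserves orientation because it extends to $\mathrm{Sp}(1)^r/Z$. The action is free where $v\ne0$.

For $q\in P$ of order $4$, let $U_q=\{x\in\mathbb H^{l+1}\mid qx=x\qi\}$. With the complex structure given by right multiplication, we have an orthogonal decomposition $\mathbb H^{l+1}=U_q\oplus U_{-q}$ into eigenspaces of $q$. Right multiplication by $\qj$ exchanges them, so each has complex dimension $l+1$.

Call $g=(g_1,\dots,g_r)\in P^r$ \emph{exceptional} if the $g_i$ all have order $4$ and are not all conjugate in $G$. For such $g$, put
\[
B_g=\{[x,0]\in D\mid x_i\in U_{g_i}\text{ for all }i\}.
\]
These closed submanifolds are pairwise disjoint, since $P$ acts freely on $S^n$. The group $K$ permutes them by conjugating $g$, and the stabiliser of $B_g$ is
\[
K_g=\bigl(C_P(g_1)\times\dots\times C_P(g_r)\bigr)/Z .
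\]

\begin{prop}\label{prop:isotropy}
The isotropy group of each point of $D\smallsetminus\bigcup_gB_g$ fixes a point of $\Omega$.
\end{prop}

\begin{proof}
Only points $[x,0]$ need be considered. An element $g\in P^r$ fixes $[x,0]$ exactly when there is $\lambda\in S^1$ with $g_ix_i=x_i\lambda$ for all $i$. The map $g\mapsto\lambda$ embeds the isotropy group in $S^1$, so this group is cyclic. Let $g$ be a generator. Each $g_i$ is conjugate to $\lambda$ in $\mathrm{Sp}(1)$, so the $g_i$ have the same order and the same real part.

If the order is at most $2$, the $g_i$ are equal. If it is at least $8$, they lie in $\langle\zeta\rangle$, so $g_i=g_1^{\pm1}$ and they are conjugate in $P$. If it is $4$, we may replace $g$ by its inverse if necessary and assume $\lambda=\qi$. Then either $g$ is subdiagonal, or $g$ is exceptional and $[x,0]\in B_g$.
\end{proof}

For exceptional $g$, let $x_i''$ be the component of $x_i$ in $U_{-g_i}$. For small $\delta>0$, the inequalities $\sum_i|x_i''|^2+|v|^2\le\delta$ define disjoint tubular neighbourhoods of the $B_g$, which are permuted by $K$. After rescaling, the boundary of the neighbourhood of $B_g$ is
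\[
Y_g=\widetilde Y_g/S^1,\qquad
\widetilde Y_g=\prod_{i=1}^rS(U_{g_i})\times S\Bigl(\bigoplus_{i=1}^rU_{-g_i}\oplus\mathbb C\Bigr),
\]
where $S(\,\cdot\,)$ denotes the unit sphere.

Let $T_i=\{\cos\theta+g_i\sin\theta\}$ be the centraliser of $g_i$ in $\mathrm{Sp}(1)$, and let $\alpha_i$ be its character $e^{\qi\theta}$. Let $\beta$ be the identity character of the circle acting on the right. We write characters additively, and put
\[
s_i=\alpha_i+\beta,\qquad u=2\beta .
\]
The torus $\prod_iT_i\times S^1$ acts on $U_{g_i}$, $U_{-g_i}$ and $\mathbb C$ by $s_i$, $u-s_i$ and $u$ respectively. The characters $s_1,\dots,s_r,u$ are coordinates on its quotient by $\pm(1,\dots,1)$. This quotient acts freely on $\widetilde Y_g$: an element with a fixed point has every $s_i$ trivial, and then acts on the last sphere by the scalar $u$.

Consequently $T=(\prod_iT_i)/Z$ acts freely on $Y_g$, and so does its subgroup $K_g$. Let $o_g\in H_N(E/K)$ be the image of $[Y_g/K_g]$ under $Y_g/K_g\to BK_g\to E/K$. We apply Lemma \ref{lem:bordism} to the complement in $D$ of the open tubular neighbourhoods, as Proposition \ref{prop:isotropy} allows, and obtain
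\begin{equation}\label{eq:local}
o(X,P^r)=\sum_{g}\pm\,o_g .
\end{equation}
The sum runs over representatives of the $P^r$-conjugacy classes of exceptional elements.

\begin{proof}[Proof of Lemma \ref{lem:main} in case (a)]
If $c(G)=1$, there are no exceptional elements, and the sum \eqref{eq:local} is empty.
\end{proof}

Third, we compute a single term $o_g$. Let $R_g=Y_g/T$, a manifold of dimension $N-r$. The weights above show that $R_g$ is the projectivisation of a sum of $r(l+1)+1$ complex line bundles over $(\CP^l)^r$. Identifying characters with their first Chern classes, we have
\begin{equation}\label{eq:ring}
H^*(R_g;\Z)=\Z[s_1,\dots,s_r,u]\Big/\Bigl(s_1^{l+1},\dots,s_r^{l+1},\ u\prod_{i=1}^r(u-s_i)^{l+1}\Bigr).
\end{equation}

The group $C_P(g_i)$ is cyclic. Its order $\nu_i$ is $\nu$ if $g_i=\pm\qi$, and $4$ otherwise. Since $g$ is exceptional, some $g_i$ differs from $\pm\qi$. Permuting the $r$ factors is a symmetry of the whole construction, so in proving $o_g=0$ we may assume $\nu_1=4$. The characters
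\begin{equation}\label{eq:chi}
\chi_1=2\alpha_1=2s_1-u,\qquad \chi_i=\alpha_i-\alpha_1=s_i-s_1\quad(2\le i\le r)
\end{equation}
identify $T$ with $(S^1)^r$. Since $4$ divides each $\nu_i$, they identify $K_g$ with $\mu_2\times\mu_{\nu_2}\times\dots\times\mu_{\nu_r}$, where $\mu_k$ is the group of $k$-th roots of unity.

Let $\iota:R_g\to BT=(\CP^\infty)^r$ classify the bundle $Y_g\to R_g$. Let
\[
\tau:H_{N-r}(BT)\longrightarrow H_N(BK_g)
\]
be the Gysin map of the principal $T/K_g$-bundle $BK_g\to BT$. It sends the class of a manifold over $BT$ to the class of the total space of the induced bundle. In particular, in $H_N(BK_g)$,
\begin{align}
\tau\iota_*[R_g]&=\pm[Y_g/K_g],\label{eq:tau1}\\
\tau[\CP^{d_1}\times\dots\times\CP^{d_r}]&=\pm[\RP^{2d_1+1}]\times[S^{2d_2+1}/\mu_{\nu_2}]\times\dots\times[S^{2d_r+1}/\mu_{\nu_r}].\label{eq:tau2}
\end{align}
The products of projective spaces form a basis of $H_*(BT)$, and $H_{2d_1+1}(B\mu_2)=\Z/2$. Hence $2\tau=0$.

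\begin{proof}[Proof of Lemma \ref{lem:main} in case (b)]
By \eqref{eq:local}, \eqref{eq:tau1} and $2\tau=0$, it suffices to show that $\iota_*[R_g]$ is divisible by $2$. Equivalently, each monomial in the $\chi_i$ of the top degree should vanish on $[R_g]$ modulo $2$.

Let $\Lambda$ be the subalgebra of $\F[s_1,\dots,s_r]/(s_1^{l+1},\dots,s_r^{l+1})$ generated by the $s_1+s_i$. Let $\varepsilon$ denote the coefficient of $(s_1\cdots s_r)^l$. Since $l$ is not $r$-admissible, \eqref{eq:coefficient} gives $\varepsilon(\Lambda)=0$.

By \eqref{eq:chi}, a monomial in the $\chi_i$ reduces modulo $2$ to $fu^j$, with $f\in\Lambda$ homogeneous. By \eqref{eq:ring}, integration along the fibre of $R_g\to(\CP^l)^r$ sends $1+u+u^2+\cdots$ to the Segre class $\prod_i(1+s_i)^{-l-1}$ modulo $2$. So for a monomial of the top degree,
\begin{equation}\label{eq:number}
\langle fu^j,[R_g]\rangle=\varepsilon\Bigl(f\prod_{i=1}^r(1+s_i)^{-l-1}\Bigr).
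\end{equation}

Let $\Sq$ be the algebra automorphism given by $s_i\mapsto s_i+s_i^2$. It maps the finite set $\Lambda$ into itself, and hence onto itself. For every polynomial $f'$ in the $s_i$ we have
\begin{equation}\label{eq:wu}
\varepsilon\Bigl(\Sq(f')\prod_{i=1}^r(1+s_i)^{-l-1}\Bigr)=\varepsilon(f'),
\end{equation}
which is a form of Wu's formula for $(\RP^l)^r$. To check it, take $f'=\prod_is_i^{l-d_i}$ with $0\le d_i\le l$. The left side is the product of the coefficients of $s_i^{d_i}$ in $(1+s_i)^{-d_i-1}$. This is $\prod_i\binom{2d_i}{d_i}$ modulo $2$, which is non-zero exactly when all $d_i=0$.

Now write $f=\Sq(f')$ with $f'\in\Lambda$. By \eqref{eq:wu}, the number \eqref{eq:number} equals $\varepsilon(f')=0$.
\end{proof}

In the remaining case the local classes are non-zero in $H_N(BK_g)$, and we must show that they vanish in $H_N(E/K)$.

\begin{proof}[Proof of Lemma \ref{lem:main} in case (c)]
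Here $r=2$ and $l=0$. Thus $R_g=\CP^2$, and $\chi_1=-u$, $\chi_2=0$ in its cohomology. By \eqref{eq:tau1} and \eqref{eq:tau2},
\[
[Y_g/K_g]=\pm[\RP^5]\times[S^1/\mu_{\nu_2}]\in H_6(B\mu_2\times B\mu_{\nu_2}).
\]
By \eqref{eq:chi}, the factor $\mu_2$ of $K_g$ is generated by $g$, and the factor $\mu_{\nu_2}$ is $1\times C_P(g_2)$.

Multiplication $\langle g\rangle\times C_K(g)\to K$ is a homomorphism. It induces
\[
H_5(B\langle g\rangle)\otimes H_1(BC_K(g))\longrightarrow H_6(BK)\longrightarrow H_6(E/K).
\]
Let $\theta(\gamma)$ be the image of $[\RP^5]\otimes[\gamma]$. Then $\theta:C_K(g)\to H_6(E/K)$ is a homomorphism, and $o_g\in\theta(1\times C_P(g_2))$.

We have $\theta(g)=0$, because $H_6(B\Z/2)=0$. We also have $\theta(\gamma)=0$ whenever $\gamma\in C_K(g)$ fixes a point of $\Omega$. Indeed, $\theta(\gamma)$ is the image of the fundamental class of
\[
\RP^5\times S^1=(S^5\times\mathbb R)/(\langle g\rangle\times\Z)
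\]
under the map induced by any equivariant map $S^5\times\mathbb R\to E$, where $1\in\Z$ acts on $E$ as $\gamma$. The fixed set $E^\gamma$ is contractible and $g$-invariant. So we may use the projection to $S^5$ followed by a $\langle g\rangle$-map $S^5\to E^\gamma$. The induced map then factors through $\RP^5$, and is zero on $H_6$.

By Fact \ref{fact:groups}\,(3), $c(G)=2$ means that $G$ is the product of $O^*$ with a cyclic group of odd order. We take $P\subset O^*\subset\mathrm{Sp}(1)$ with $\nu=8$. Then $\qi=\zeta^2$, $\qj$ and $\qk$ are conjugate in $G$, and $a=\zeta\qj$ represents the other class. Up to conjugation in $P^2$ and exchange of the factors, the exceptional elements are $(a,\qj)$ and $(a,\qi)$. Note that $(q_1,q_2)$ commutes with $g$ in $K$ if each $q_i$ anticommutes with $g_i$.

For $g=(a,\qj)$, take $\gamma=(\qi,\qi)$ and $\gamma'=(\qi,\qk)$. Both are subdiagonal and lie in $C_K(g)$. So the kernel of $\theta$ contains
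\[
\gamma^{-1}\gamma'=(1,\qj),
\]
which generates $1\times C_P(\qj)$.

For $g=(a,\qi)$, take $\gamma=(\qi,\qj)$ and $\gamma'=(\qi a,a)$. Both lie in $C_K(g)$, and both are subdiagonal, since $\qi a=\zeta a\zeta^{-1}$. So the kernel of $\theta$ contains
\[
g^{-1}\gamma^{-1}\gamma'=g^{-1}(a,\zeta^{-1})=(1,\zeta^{-3}),
\]
which generates $1\times C_P(\qi)=1\times\langle\zeta\rangle$.

Thus every term of \eqref{eq:local} vanishes.
\end{proof}

This finishes the proof of Lemma \ref{lem:main}, and with it the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{CCGHV}

\bibitem[AM]{AM} A.~Adem and R.~J.~Milgram, \emph{Cohomology of finite groups}, 2nd ed., Springer, 2004.

\bibitem[BGRT]{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~B.~Rudyak and D.~Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. \textbf{14} (2014), 2103--2124.

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

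\bibitem[CCGHV]{CCGHV} N.~Cadavid-Aguilar, D.~Cohen, J.~Gonz\'alez, S.~Hughes and L.~Vandembroucq, \emph{On the higher topological complexity of manifolds with abelian fundamental group}, arXiv:2506.06229.

\bibitem[CV]{CV} D.~C.~Cohen and L.~Vandembroucq, \emph{On the topological complexity of manifolds with abelian fundamental group}, arXiv:2104.09466.

\bibitem[CoF]{CoF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[CF]{CF} A.~Costa and M.~Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. \textbf{12} (2010), 107--119.

\bibitem[Dau]{Dau} N.~Daundkar, \emph{Group actions and higher topological complexity of lens spaces}, arXiv:2304.07419.

\bibitem[Dav]{Dav} D.~M.~Davis, \emph{A lower bound for higher topological complexity of real projective space}, arXiv:1709.04443.

\bibitem[EFMO]{EFMO} A.~Espinosa Baro, M.~Farber, S.~Mescher and J.~Oprea, \emph{Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, Math. Ann. \textbf{391} (2025).

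\bibitem[Fa]{Fa} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[FG]{FG} M.~Farber and M.~Grant, \emph{Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3339--3349.

\bibitem[FGLO]{FGLO} M.~Farber, M.~Grant, G.~Lupton and J.~Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019), 2023--2059.

\bibitem[FO]{FO} M.~Farber and J.~Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. \textbf{258} (2019), 142--160.

\bibitem[Gr]{Gr} M.~Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012), 88--97.

\bibitem[GLO]{GLO} M.~Grant, G.~Lupton and J.~Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015), 78--91.

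\bibitem[Il]{Il} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[IM]{IM} N.~Iwase and Y.~Miyata, \emph{Topological complexity of $S^3/Q_8$ as fibrewise L-S category}, arXiv:2208.07117.

\bibitem[Mil]{Mil} J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem[Min]{Min} Y.~Minowa, \emph{On the topological complexity of non-simply connected spaces}, arXiv:2603.09407.

\bibitem[MT]{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs \textbf{3}, Amer. Math. Soc., 2007.

\bibitem[Ru]{Ru} Y.~B.~Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.

\bibitem[Sch]{Sch} A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

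\end{thebibliography}

\end{document}
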